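# Determining the System Parameters and the Flow Function from a Minimal Time Series of Continuous Dynamical Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find how many points of a vector time series determine a polynomial flow when the sampling times are fixed in advance. Let $N,d\ge2$ and $K=\binom{N+d}{d}$. For any $K+2$ prescribed times, and for almost every vector field of degree $d$ on $\mathbb R^N$ and almost every initial point, the sampled points determine the field among all fields of degree at most $d$. The only exception is a constant rescaling of time when the trajectory is periodic. Neither a bound on the coefficients nor a bound on the sampling interval is needed. For equally spaced data, $K+1$ points do not suffice. We also prove that three equally spaced points determine almost every parameter triple of the Lorenz system, and that the reconstruction is stable under observational noise.

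---

Recovering an evolution equation from a measured trajectory is a basic task of nonlinear time series analysis. Palaniyandi and Lakshmanan [1] proposed to do this with very few data, by adding controlling constants to the system and solving a small set of nonlinear equations. They recovered the Lorenz parameters numerically from three consecutive points, and extended the procedure to an unknown polynomial flow function. They did not examine whether a different system can pass through the same points. For linear systems this happens at every sampling interval, and is known as aliasing [2]. For nonlinear systems with suitable Koopman invariant subspaces, Zeng et al. [3] exclude aliasing under a Nyquist-type condition, assuming that the whole sampled flow map is known. Sontag proved that $2r+1$ generically chosen experiments separate all distinguishable values of $r$ parameters, and that $r+1$ suffice to single out one given value [4]. He recently showed that, under a Jacobian condition, $r$ of these $r+1$ may be prescribed, provided that the last is generic [5]. Petrica and Popescu [6] treat prescribed grids. Their nonlinear results are local, and their global result for linear systems uses an extra sample off the grid. These results give no global uniqueness from finitely many points of an equally spaced nonlinear time series. In this Letter we prove it, with the smallest possible number of points and at every sampling interval (Theorems 1 and 2). Unlike [4,5], we make no generic choice of times, and our conclusions hold for almost every system rather than for every one. The idea is that the set of possible data is invariant under a shift of the time origin. A second system fitting the same data would provide a second such shift, and we show that there is none.

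Consider a system
$$\dot x=f(x),\qquad x\in\mathbb R^N,$$
where $f$ ranges over a translate of a linear space $V$ of polynomial vector fields, with $\dim V=NK$. Fix times $0=t_0<t_1<\dots<t_{K+1}$. Let $\mathcal U$ be the open set of pairs $p=(f,x)$ whose solution $x(t)$ exists on $[0,t_{K+1}]$. The data $z_j=x(t_j)$ are analytic functions on $\mathcal U$. An *alias* of $(f,x)$ is a member $g$ of the family such that $(g,x)\in\mathcal U$ has the same data. When the modified system of [1] rests at $z_0$, the equations solved there state precisely that the trial field is an alias.

We use the notation
$$A(t)=\frac{\partial x(t)}{\partial x},\qquad I_h(t)=\int_0^tA(s)^{-1}h(x(s))\,ds,\qquad [f,v]=Dv\,f-Df\,v .$$
A tangent vector to $\mathcal U$ is written $\delta=(h,w)$, where $h=\delta f\in V$ and $w=\delta x$. For every polynomial field $v$, variation of constants gives
$$\delta z_j=A(t_j)\big(w+I_h(t_j)\big),\qquad v(x(t))=A(t)\big(v(x)+I_{[f,v]}(t)\big).\tag{1}$$

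**Lemma 1.** *Suppose that $\mathcal U$ is connected and that the Jacobian of $p\mapsto(z_0,\dots,z_K)$ is not identically zero. For almost every $p$, each alias is a value of an alias branch. This means an analytic diffeomorphism $\psi(f,x)=(g,x)$ between connected open subsets of $\mathcal U$, with $z_j\circ\psi=z_j$ for $0\le j\le K+1$.*

*Proof.* The map $\Phi=(z_0,\dots,z_K)$ acts between spaces of equal dimension. Its critical points form a null set, and so do its critical values, by Sard's theorem. Hence $\Phi(p)$ is a regular value for almost every $p$. Pairs of regular points with equal image are covered by the graphs of countably many analytic diffeomorphisms $\psi$, with connected domains and $\Phi\circ\psi=\Phi$. For each of them, the equation $z_{K+1}\circ\psi=z_{K+1}$ holds either identically or on a null set. ∎

On the domain of an alias branch, both $(f,x)$ and $(g,x)$ are coordinate systems. Each has its own shift field, $\xi=(0,f(x))$ in the first and $\xi'=(0,g(x))$ in the second. They satisfy
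$$\xi f=0,\quad \xi z_j=f(z_j),\qquad \xi' g=0,\quad \xi' z_j=g(z_j).\tag{2}$$

We first apply this to the Lorenz system
$$\dot x_1=\sigma(x_2-x_1),\qquad \dot x_2=\rho x_1-x_2-\varepsilon x_1x_3,\qquad \dot x_3=x_1x_2-bx_3,\tag{3}$$
with $\varepsilon=1$. Here $K=1$. For all real parameters $|x|^2$ grows at most exponentially, so $\mathcal U=\mathbb R^6$.

**Theorem 1.** *Fix any $\Delta t>0$. For almost every $(\sigma,\rho,b)\in\mathbb R^3$ and almost every initial point, the points $x(0),x(\Delta t),x(2\Delta t)$ determine $(\sigma,\rho,b)$ among all real triples. On a nonempty open subset of $\mathcal U$, the first two points do not.*

*Proof.* Rescaling $(x_1,x_2,x_3)$ by $(\sqrt\varepsilon,\sqrt\varepsilon,\varepsilon)$ shows that all $\varepsilon>0$ are equivalent. So the determinants below may be tested at $\varepsilon=0$. There $(x_1,x_2)$ obeys a linear equation, and $A(t)$ is block triangular. Write elements of $V$ as
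$$v=\big(\alpha_1(x_2-x_1),\ \alpha_2x_1,\ \alpha_3x_3\big),\qquad h=\big(\beta_1(x_2-x_1),\ \beta_2x_1,\ \beta_3x_3\big).$$

Take $(\sigma,\rho,b)=(1,-\omega^2,2)$, with $\omega=2\pi l/\Delta t$ for a positive integer $l$, and take $x=(1,0,0)$. Then
$$x(t)=\big(e^{-t}\cos\omega t,\ -\omega e^{-t}\sin\omega t,\ \tfrac14e^{-2t}(\cos2\omega t-1)\big),$$
so $z_1$ does not depend on $l$. The first two components of $I_h(\Delta t)$ are $\frac{\Delta t}2(-\beta_1,\ \beta_2-\omega^2\beta_1)$. When these vanish, the third is $-\beta_3\Delta t/4$. Thus the Jacobian in Lemma 1 is nonzero. The implicit function theorem, applied at $l=1$ and $l=2$, gives the last assertion.

Now consider an alias branch, and put $v=g-f$. By (2), the vector $\delta=\xi'-\xi$ has the form $(h,v(x))$ and satisfies $\delta z_j=v(z_j)$. By (1),
$$I_{[f,v]-h}(\Delta t)=I_{[f,v]-h}(2\Delta t)=0.\tag{4}$$
These are six linear equations for $(v,h)$, and their coefficients depend only on $p$. It suffices to find one $p$ at which they are nonsingular. They are then nonsingular on a dense set, so $v=0$ on every branch.

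Take $\varepsilon=0$ and $(\sigma,\rho,b)=(10,28,8/3)$. Let $B,\hat v,\hat h$ be the $2\times2$ matrices of the first two components of $f,v,h$. Choose $r=(x_1,x_2)$ close to, but not on, the unstable eigenline of $B$, so that $e^{bt}x_1(t)x_2(t)$ increases on $[0,2\Delta t]$. Put
$$C=\hat vB-B\hat v-\hat h,\qquad \bar C=\int_0^{\Delta t}e^{-tB}Ce^{tB}\,dt.$$
By (4), $\bar C$ annihilates the independent vectors $r$ and $e^{\Delta tB}r$, so $\bar C=0$. In a real eigenbasis of $B$, the entries of $\bar C$ are positive multiples of those of $C$. Hence $C=0$, that is,
$$\begin{pmatrix}\rho\alpha_1-\sigma\alpha_2&-\alpha_1\\ \rho\alpha_1+(1-\sigma)\alpha_2&\sigma\alpha_2-\rho\alpha_1\end{pmatrix}=\begin{pmatrix}-\beta_1&\beta_1\\ \beta_2&0\end{pmatrix}.$$
The trace gives $\beta_1=0$, and then $\alpha_1=\alpha_2=\beta_2=0$. What remains of (4) is
$$\int_{(j-1)\Delta t}^{j\Delta t}e^{bt}\big(\alpha_3x_1x_2-\beta_3x_3\big)\,dt=0,\qquad j=1,2 .$$
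The determinant of this pair is affine in $x_3(0)$. Its slope is nonzero because $e^{bt}x_1x_2$ increases. A suitable $x_3(0)$ therefore makes (4) nonsingular. ∎

Uniqueness also gives stability under observational noise. Let $p$ be a regular point of $\Phi$ with no alias other than itself, and let $Q\subset\mathcal U$ be any compact set containing $p$. Write $z=(z_0,\dots,z_{K+1})$. Then $|p'-p|\le C|z(p')-z(p)|$ for all $p'\in Q$. This holds near $p$ by the inverse function theorem, and elsewhere by compactness. If the data carry an error of norm at most $\epsilon$, every least squares fit over $Q$ therefore lies within $2C\epsilon$ of $p$.

Next we turn to the flow function itself. From now on $N,d\ge2$, $V$ is the space of all vector fields of degree at most $d$, and $K=\binom{N+d}{d}$. The set $\mathcal U$ is connected, since it is preserved by $f\mapsto cf$ for $0\le c\le1$.

**Theorem 2.** *Fix any times $0=t_0<\dots<t_{K+1}$.*

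*(i) For almost every $(f,x)\in\mathcal U$, every alias is a constant multiple of $f$. It equals $f$ unless the trajectory is periodic.*

*(ii) If $t_j=j\Delta t$, there is a nonempty open set of pairs $(f,x)$, with non-periodic trajectories, for which $z_0,\dots,z_K$ also fit a field that is not proportional to $f$.*

For example, twelve points determine the thirty coefficients of a quadratic flow in three dimensions, and eleven equally spaced points need not. The exception in (i) is natural: on an orbit of period $T$, the fields $f$ and $(1+T/\Delta t)f$ give the same equally spaced data.

The first-order condition (4) now has far more unknowns than equations. We use instead the algebraic relations among the derivatives of the data. The approach is modelled on Malgrange's nonlinear Galois theory [7], its specialization theorem [8] and its version with parameters [9]. It also uses Galois groups of higher variational equations [10]. Lemma 3 is akin to the theorems of Jouanolou and of Coutinho and Pereira on generic vector fields [11]. We prove the versions that we need.

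Let $\mathbb F=\mathbb C(p)$ be the field of rational functions of $x$ and of the coefficients of $f$. Put $J=Df(x)$, and let $\nabla w=\xi w-Jw=[f,w]$ for $w\in\mathbb F^N$. Let $S=(f,0)$ be the scaling field, so that $Sz_j=t_jf(z_j)$. We shall often use the following fact: a subspace that is stable under a derivation acting entrywise has a basis annihilated by that derivation, namely its reduced echelon basis.

A useful test point is $p_\Lambda=(\Lambda,(1,\dots,1))$, where $\Lambda=\sum\lambda_ix_i\partial_i$ and the $\lambda_i$ are real and rationally independent. There the variations (1) of $x_i(t)$ fill the span of the $K+1$ functions $e^{(\alpha\cdot\lambda)t}$, $|\alpha|\le d$, and $te^{\lambda_it}$. A nonzero combination of these has at most $K$ real zeros. Hence Lemma 1 applies. For the same reason, outside a proper analytic subset of $\mathcal U$,
$$w\in V_{\mathbb C},\ c\in\mathbb C,\quad w(z_j)=c\,t_jf(z_j)\ \ (0\le j\le K)\quad\Longrightarrow\quad w=0,\ c=0.\tag{5}$$

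Put $n=N-1$, write $x=(s_0,y_0)\in\mathbb C\times\mathbb C^n$, and use the first coordinate $s$ as time. The orbit through $x$ is the solution $y=H(s)$ of
$$dy/ds=(f_2,\dots,f_N)/f_1,\qquad H(s_0)=y_0.$$
It is a power series in $s-s_0$ with coefficients in $\mathbb F$. Let $k$ be the algebraic closure of $\mathbb F$. Let $L_r$ be the field generated over $k(s)$ by the derivatives of $H$ of order at most $r$ with respect to $y_0$ and the coefficients of $f$. Call a derivative *pure* if it involves only $y_0$, and put $Y=\partial H/\partial y_0$.

**Lemma 2.** *(a) The entries of $H$ and $Y$ are algebraically independent over $k(s)$.*

*(b) For infinitely many $r$, some pure derivative of order $r$ is transcendental over $L_{r-1}$.*

*Proof.* Algebraic independence over $k(s)$ can be tested at any complex point $p_0$ with $f_1(x)\neq0$. Indeed, a relation can be taken with coefficients in $\mathbb C[p,s]$. Restrict it to a generic line through $p_0$, and divide by the largest possible power of the parameter on the line. This leaves a nontrivial relation at $p_0$.

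(a) Take $\dot s=s(s-1)$ and $\dot y=(s-1)R_0(y)+sR_1(y)$, with $R_0,R_1$ affine, starting at $(\frac12,0)$. Then $(Y,H)$ is the fundamental solution of a Fuchsian system with values in the affine group. The map from $(R_0,R_1)$ to the two monodromies has derivative $2\pi i\,\mathrm{Id}$ at the origin. So every pair near the identity occurs.

Choose the pair $(e^{Z_0},e^{Z_1})$, where $Z_0$ is linear and diagonal and no coefficient of the affine map $Z_1$ vanishes. Require that the eigenvalues of each linear part, together with $2\pi i$, be rationally independent. The Lie algebra of the Zariski closure of the monodromy group then contains the diagonal matrices and $Z_1$. It therefore contains every root space, and the monodromy is Zariski dense in the affine group. A polynomial relation among $s,H,Y$ persists under monodromy, so it must be trivial.

(b) We first show that the pure derivatives have infinite transcendence degree. Take $f=(1-y_1,\ sy_1+y_1^2,\ 0,\dots,0)$ at the origin. With $E=e^{s^2/2}$ and $y_1=Eu$, the orbit equation becomes
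$$du/ds=\sum_{l\ge1}a_lu^{l+1},\qquad a_l=(1+s)E^l .$$
The solution with $u(0)=\eta$ is $u=\eta+\sum u_l\eta^{l+1}$. Here $u_l$ equals $\int_0^sa_l$ plus a combination of iterated integrals of $a_1,\dots,a_{l-1}$.

No nontrivial constant combination of the $a_l$ has a primitive in $\mathbb C(s,E)$. Such a primitive would be a Laurent polynomial in $E$, and the equation $\varphi'+ls\varphi=1+s$ has no rational solution. By [12, Theorem 1], this condition implies that the iterated integrals of the $a_l$ are linearly independent over $\mathbb C(s,E)$. They multiply by the shuffle product, which has no zero divisors and is graded by the number of occurrences of $a_l$. Hence $\int a_l$ is transcendental over the field generated by the iterated integrals of $a_1,\dots,a_{l-1}$. So the $u_l$ are algebraically independent.

Return to generic $p$. Let $\Gamma_r$ be the linear algebraic group of invertible $r$-jets $(h,\eta)\mapsto(h,\gamma(h,\eta))$ fixing the origin. Let $\Psi\in\Gamma_r(L_r)$ be the jet of
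$$(h,\eta)\mapsto\big(h,\ H(s;f+h,y_0+\eta)-H(s;f,y_0)\big).$$
Acting on truncated polynomials, $\Psi$ is a fundamental matrix of a linear differential system over $L_0$. Thus $L_r/L_0$ is a Picard–Vessiot extension [13]. Its group $G_r\subset\Gamma_r(k)$ acts by $\Psi\mapsto\Psi\circ\gamma$. Let $\bar G_r$ be the restriction of $G_r$ to $h=0$. Its dimension is the transcendence degree over $L_0$ of the pure derivatives of order at most $r$. So $\bar G_1=GL_n$ by (a), and $\dim\bar G_r>\dim\bar G_{r-1}$ for infinitely many $r$. Fix such an $r\ge2$.

Since $G_r$ maps onto $GL_n$, it contains a one-dimensional torus mapping onto the scalars. Lift the $\eta_i$ to eigenfunctions $\eta_i'$ of this torus. In the coordinates $(h,\eta')$, the algebra $\operatorname{Lie}G_r$ is graded by degree in $\eta'$. It has an element whose restriction to $h=0$ is nonzero and vanishes to order $r$. The component of degree $r$ of this element also lies in $\operatorname{Lie}G_r$. It has the same restriction and has no terms of total order below $r$. Its one-parameter group therefore fixes $L_{r-1}$, and gives some pure derivative of order $r$ infinitely many conjugates. ∎

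**Lemma 3.** *(a) The elements of $\mathbb F$ annihilated by $\xi$ form $\mathbb C(f)$. A nonzero $P\in\mathbb C[p]$ that divides $\xi P$ does not depend on $x$.*

*(b) A $\nabla$-stable subspace of $\mathbb F^N$ containing $f$ is $\mathbb Ff$ or $\mathbb F^N$.*

*(c) Let $\mathcal C$ be an $\mathbb F$-space of rational vector fields on $V\times\mathbb C^N$ that contains $\xi$ and is stable under $[\xi,\cdot]$. Then either $\mathcal C$ contains all $\partial/\partial x_i$, or it lies in the span of $\xi$, $S$ and the fields $([f,a],a(x))$ with $a$ affine.*

*Proof.* (a) A first integral depending on $x$ would give an algebraic relation between $s$ and $H$, contrary to Lemma 2(a).

Suppose that $\xi P=cP$. Comparing highest and lowest degrees in $f$ shows that $c$ is linear in $f$. Specializing along a line, we obtain for every $f$ a nonzero polynomial $P_0(x)$ whose derivative along $f$ is $c(f,x)P_0$. If $f$ is constant, this forces $c=0$. If $f(x^*)=0$, consider the lowest-order term of $P_0$ at $x^*$. It shows that $c(f,x^*)$ is zero when $Df(x^*)$ is nilpotent, and is an integer when $Df(x^*)=\mathrm{Id}$. The constant fields and the nilpotent cases span the hyperplane $\operatorname{div}f(x^*)=0$. Hence $c=\kappa\operatorname{div}f$ with $N\kappa\in\mathbb Z$, and $\kappa$ is independent of $x^*$ by continuity. Along the orbit,
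$$\frac{P(f,s,H)}{P(f,x)}=(\det A)^\kappa=\Big(\det Y\;\frac{f_1(s,H)}{f_1(x)}\Big)^{\kappa}.$$
Lemma 2(a) forces $\kappa=0$, so $P$ is a first integral.

(b) Stability means that $A(t)$ carries the subspace at $x$ to the subspace at $x(t)$. Modulo $f$, the matrix $A(t)$ acts as $Y$. A proper nonzero subspace of the quotient would therefore give an algebraic relation among $s,H,Y$.

(c) We have $[\xi,(h,w)]=(\xi h,\ \nabla w-h(x))$. If $\mathcal C$ does not contain all $\partial/\partial x_i$, then by (b) its elements with $h=0$ are multiples of $\xi$. The projection of $\mathcal C$ to the $h$-components is $\xi$-stable. By (a), it has a basis with coefficients in $\mathbb C(f)$. Let $(h,w)\in\mathcal C$ lie above a basis element. Then $[f,w]-h$ is parallel to $f$, so the bivector $W=w\wedge f$ satisfies
$$\mathcal L_fW=h\wedge f,\qquad W\wedge f=0,\tag{6}$$
where $\mathcal L$ is the Lie derivative in $x$. An irreducible polar factor $P$ of $W$ would divide $\xi P$. So $W$ is polynomial in $x$, of some degree $e$. Superscripts in parentheses will denote homogeneous parts.

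If $e>d+1$, then $\mathcal L_{f^{(d)}}W^{(e)}=0$ and $W^{(e)}\wedge f^{(d)}=0$. These linear equations have a nonzero solution for generic $f^{(d)}$, and hence for $f^{(d)}=x_1^{d-1}\Lambda$. In that case $W^{(e)}$ is divisible by $\Lambda$ over the rational functions, and the first equation becomes $\mathcal L_\Lambda W^{(e)}=(d-1)\lambda_1W^{(e)}$. A monomial $x^\beta\partial_i\wedge\partial_j$ has eigenvalue $\beta\cdot\lambda-\lambda_i-\lambda_j$. Rational independence gives $|\beta|=d+1$, a contradiction. Thus $e\le d+1$.

It follows that $W=a\wedge f$ with $a$ affine. For $N\ge3$, the components of $f^{(d)}$ form a regular sequence, so its Koszul complex is exact at bivectors. One then removes the homogeneous parts of $W$ in turn. For $N=2$, evaluate (6) at the $d^2$ simple zeros of $f$, where $\operatorname{div}f\ne0$. It shows that $W$ vanishes there, and Max Noether's $AF+BG$ theorem applies.

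So $w-a$ is parallel to $f$, and hence so is $h-[f,a]$. The components of $f$ are coprime and $h-[f,a]$ has degree at most $d$. It is therefore a multiple of $f$ by a factor independent of $x$. ∎

Fix $p_*\in\mathcal U$, and let $\mathcal M$ be the field of germs of complex meromorphic functions at $p_*$. The next lemma is where the number of samples enters.

**Lemma 4.** *Let $\mathcal T$ be an $\mathcal M$-space of tuples $u=(u_1,\dots,u_{K+1})$ of the form $u_j=I_h(t_j)$, with $h\in V\otimes\mathcal M$. If $\mathcal T$ is stable under $S$ and $\nabla$, then its elements are multiples of $(t_jf(x))_j$.*

*Proof.* Put $E_lh=I_h^{(l+1)}(0)=((\operatorname{ad}f)^lh)(x)$. At $p_\Lambda$, the field $h=x^\alpha\partial_i$ has $I_h'=e^{\nu_\alpha t}\partial_i$, where the numbers $\nu_\alpha=\alpha\cdot\lambda-\lambda_i$ are distinct for fixed $i$. So $(E_0,\dots,E_{K-1})$ is generically invertible on $V$. The functions $I_h$ therefore have a basis consisting of the columns of $N\times N$ matrices
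$$Y_r(t)=t^r\,\mathrm{Id}+b_rt^{K+1}+O(t^{K+2}),\qquad 1\le r\le K,$$
where $b_r$ has entries in $\mathbb F$.

We claim that $b_2,\dots,b_K$ are invertible. At $p_\Lambda$, the matrix $b_r$ is diagonal, and the $i$th diagonal entry of $Y_r'$ is annihilated by $\prod_\alpha(d/dt-\nu_\alpha)$. So the $i$th entry of $b_r$ is a nonzero multiple of the coefficient of $X^{K+1-r}$ in $\prod_\alpha(1+\nu_\alpha X)$. We must show that the coefficients of $X,\dots,X^{K-1}$ are nonzero polynomials in $\lambda$. Put $\lambda_i=\epsilon$, and set the other $\lambda$'s equal to $1$. The product becomes
$$P_\epsilon(X)\,Q(\epsilon X),\qquad Q(X)=\prod_{m=0}^d\big(1+(m-1)X\big),$$
where $P_\epsilon$ has degree $K'=K-d-1$ and $P_0$ has positive coefficients. This settles the powers up to $X^{K'}$. For $1\le l\le d$, the coefficient of $X^{K'+l}$ is
$$\epsilon^lq_l\,\pi_{K'}(\epsilon)+\epsilon^{l+1}q_{l+1}\,\pi_{K'-1}(\epsilon)+O(\epsilon^{l+2}),$$
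where $q_l$ and $\pi_l$ are the coefficients of $Q$ and $P_\epsilon$. The polynomial $Q$ has degree $d$ and only real, nonzero roots. So $q_l$ and $q_{l+1}$ do not both vanish, and the claim follows.

We also claim that $b_1\ne0$. Otherwise, each $w\in\mathbb F^N$ determines a unique $h_w\in V\otimes\mathbb F$ with $E_0h_w=w$ and $E_1h_w=\dots=E_Kh_w=0$. The identity $\nabla(E_lh)=E_{l+1}h+E_l(\xi h)$ gives $\xi h_w=h_{\nabla w}$. The space of the $h_w$ thus has a basis with coefficients in $\mathbb C(f)$. This basis consists of $N$ pointwise independent polynomial fields commuting with $f$. Their determinant $P$ satisfies $\xi P=(\operatorname{div}f)P$, contrary to Lemma 3(a).

Now $\mathcal T$ has a basis of tuples with $Su=0$. Evaluate such a tuple at a generic real point $p$ near $p_*$. Since $I_h(t;cf,x)=c^{-1}I_h(ct;f,x)$, the tuple lies in the span of the tuples $(I_h(ct_j))_j$ for all $c$ near $1$. The corresponding minors of size $NK+1$ vanish for all $c\in(0,1]$, by analyticity. For small $c$ the span has dimension $NK$, so there are vectors $v_r(c)$ with
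$$u_j=\sum_{r=1}^Kc^{-r}Y_r(ct_j)\,v_r(c).$$
Write also $u_j=\sum_{r=1}^{K+1}t_j^r\hat u_r$, and put $m(c)=\sum_{r\le K}c^{K+1-r}|v_r(c)|$. Inverting the Vandermonde matrix gives
$$\hat u_r=v_r+O(cm)\quad(r\le K),\qquad \hat u_{K+1}=\sum_{r\le K}c^{K+1-r}b_rv_r+O(cm).$$
Let $r$ be the largest index not exceeding $K$ with $\hat u_r\neq0$; if there is none, then $m=0$ and $u=0$. We obtain $m=O(c^{K+1-r})$, and hence
$$\hat u_{K+1}=c^{K+1-r}\big(b_r\hat u_r+O(c)\big).$$
The left side does not depend on $c$. So $\hat u_{K+1}=0$ and $b_r\hat u_r=0$, which forces $r=1$.

Thus $\mathcal T$ consists of tuples $(t_jw)_j$, with $w$ in a $\nabla$-stable subspace of $\ker b_1$. The largest such subspace is cut out by the rows of $b_1$ and their successive covariant derivatives, so it is defined over $\mathbb F$. It is proper, and it contains $f$ because $I_f(t)=tf(x)$. By Lemma 3(b) it is the line spanned by $f$. ∎

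We now attach to the data an object that does not depend on the choice of coordinates. Let $\Omega$ be the space of Kähler differentials of the abstract field $\mathcal M$ over $\mathbb C$, with universal derivation $\mathbf d$ (see [14] for their use in differential algebra). A meromorphic vector field acts on $\Omega$ by $\delta(a\,\mathbf du)=(\delta a)\,\mathbf du+a\,\mathbf d(\delta u)$. Let $\Omega_0$ consist of the forms $\sum a_i\,\mathbf du_i$ such that $\sum a_i\,\delta u_i=0$ for every $\delta$. This subspace is stable, and on it the action is $\mathcal M$-linear in $\delta$. So $\Omega_0$ is a module over the ring $\mathcal D$ of differential operators with coefficients in $\mathcal M$.

The coordinates $p$ define a derivation
$$\theta:\mathcal M\to\Omega_0,\qquad \theta(u)=\mathbf du-\sum_i\frac{\partial u}{\partial p_i}\,\mathbf dp_i .$$
It vanishes on $\mathbb F$ and commutes with rational vector fields. Functions $u_i$ are algebraically independent over $\mathbb F$ exactly when the $\theta(u_i)$ are linearly independent over $\mathcal M$.

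Let $\mathcal N$ be the $\mathcal D$-module generated by those forms $\sum_{j=0}^{K+1}\mu_j\,\mathbf dz_j$ that lie in $\Omega_0$, where the $\mu_j$ are row vectors over $\mathcal M$. It depends only on the functions $z_j$. Put
$$\Theta_j=A(t_j)^{-1}\theta(z_j),\qquad \zeta_i=(\Theta_1)_i-\frac{f_i(x)}{f_1(x)}(\Theta_1)_1\quad(2\le i\le N).$$
Say that $\delta$ is *finite on* a form $\omega$ if $\omega,\delta\omega,\delta^2\omega,\dots$ span a finite-dimensional $\mathcal M$-space.

**Lemma 5.** *The field $\xi$ is finite on every element of $\mathcal N$, and $\mathcal N$ contains $\zeta_2,\dots,\zeta_N$.*

*Proof.* Write $A_j=A(t_j)$ and $J_j=Df(z_j)$. We have
$$S\theta(z_j)=t_jJ_j\theta(z_j),\quad SA_j=t_jJ_jA_j,\qquad \xi\theta(z_j)=J_j\theta(z_j),\quad \xi A_j=J_jA_j-A_jJ.$$
Therefore
$$S\Theta_j=0,\qquad \xi\Theta_j=J\Theta_j.\tag{7}$$
It follows that $\xi$ preserves the span of the derivatives of the $\Theta_j$ up to any given order. By (1), the generators of $\mathcal N$ are the forms $\sum_{j\ge1}\ell_j\Theta_j$ with $\sum_{j\ge1}\ell_jI_h(t_j)=0$ for all $h\in V$. This proves the first assertion.

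Let $R$ be the space of all tuples $(\ell_j)$ with $\sum\ell_j\Theta_j\in\mathcal N$. By (7), it is stable under $\ell\mapsto S\ell$ and $\ell\mapsto\xi\ell+\ell J$. Its annihilator therefore satisfies the hypotheses of Lemma 4. So $R$ contains $(\ell,0,\dots,0)$ whenever $\ell f(x)=0$. ∎

**Lemma 6.** *If a meromorphic vector field $\delta$ is finite on every $\zeta_i$, then*
$$\delta=c\,\xi+c'S+([f,a],a(x)),$$
*where $c,c'\in\mathcal M$ and $a$ is an affine field with coefficients in $\mathcal M$.*

*Proof.* By (7), $S\zeta=0$ and $\xi\zeta=G\zeta$ for a matrix $G$ over $\mathbb F$. We first show that the linear relations among the derivatives of $\zeta$, up to any given order, have a basis over $\mathbb F$.

Let $\mathbb L$ be the field generated over $\mathbb F$ by all derivatives of $z_1$. Its elements are meromorphic on the connected set $\mathcal U$. The derivatives of $\zeta$ lie in the $\mathbb L$-span of the independent forms $\theta(u)$, where $u$ runs over a transcendence basis of $\mathbb L/\mathbb F$. So the relations have a basis over $\mathbb L$.

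Let $\gamma$ be one coefficient of $f$. Multiply each operator $\partial^I$ by a power of $\gamma$ so that it commutes with $S$. In this basis of operators, the space of relations is stable under $S$ acting entrywise. Its echelon basis therefore has entries $u\in\mathbb L$ with $Su=0$. Write $u=P/Q$, where $P$ and $Q$ are polynomials in $p$ and the derivatives of $z_1$. The Taylor coefficients of $P(cf,x)$ and $Q(cf,x)$ at $c=0$ are polynomials in $p$, and the quotient does not depend on $c$. Comparing the first nonzero coefficients gives $u\in\mathbb F$, as required.

Let $\mathcal S$ be the symmetric algebra over $\mathbb F$ of the rational vector fields. Let $\Sigma\subset\mathcal S^n$ be the graded module of principal symbols of the rational relations $L\zeta=0$. Put
$$\mathfrak J=\{\varphi\in\mathcal S:\ \varphi\,\mathcal S^n\subset\Sigma\},$$
and let $\mathcal C$ be the degree-one part of $\sqrt{\mathfrak J}$. If $L$ is a relation, so is $[\xi,L]+LG$. Hence $\mathfrak J$ is stable under the derivation induced by $[\xi,\cdot]$. In characteristic zero, so is its radical, and therefore so is $\mathcal C$.

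By the first step, and again because the characteristic is zero, the same construction over $\mathcal M$ yields $\mathcal M\otimes\mathcal C$. If $\delta$ is finite on $\zeta_i$, then some $\delta^m\zeta_i$ is a combination of lower powers of $\delta$ applied to $\zeta_i$. Thus $\delta\in\mathcal M\otimes\mathcal C$. In particular $\xi,S\in\mathcal C$. By Lemma 3(c), it remains to show that $\mathcal C$ does not contain all $\partial/\partial x_i$.

Suppose that it does. Write $z_1=(s,y)$ and $q=(f/\gamma,x)$. Near a generic point, $(q,s)$ are coordinates and $y=H(q,s)$. Let $\tilde\theta$ be the analogue of $\theta$ for these coordinates. Then
$$\tilde\theta(H)=\theta(y)-\frac{\partial H}{\partial s}\,\theta(s).$$
The $n$ covectors on the right annihilate $f(z_1)$. So the entries of $\tilde\theta(H)$ span the same space as the $\zeta_i$.

In the new coordinates, the fields $\partial/\partial y_0$ are combinations of $S$ and the $\partial/\partial x_i$. So for all large $r$, every product of $r$ of them lies in $\mathcal M\otimes\mathfrak J$. Hence $\tilde\theta$ of each pure derivative of $H$ of order $r$ is a combination of the forms $\tilde\theta(\partial^IH)$ with $|I|<r$. In other words, each pure derivative of order $r$ is algebraic over the field generated by $q$, $s$ and the derivatives of lower order.

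All these functions lie in $\mathbb L$. The relations therefore continue to small $f$, where $H$ is the short-time solution of Lemma 2. The orbit equation eliminates the derivatives with respect to $s$ and $s_0$ without raising the order. So, for all large $r$, every pure derivative of order $r$ is algebraic over $L_{r-1}$. This contradicts Lemma 2(b). ∎

*Proof of Theorem 2.* (i) Take an alias branch, and a point $p_*$ in its domain. The module $\mathcal N$ is the same for the coordinates $(f,x)$ and $(g,x)$. By Lemma 5 in the coordinates $(g,x)$, the field $\xi'$ is finite on every element of $\mathcal N$. By Lemma 5 in the coordinates $(f,x)$, these elements include the $\zeta_i$. So $\xi'$ has the form given in Lemma 6. Applying it to $z_j$, and using (1) and (2), we get
$$g(z_j)=a(z_j)+(c+c't_j)f(z_j).$$
By (5), $c'=0$ and $g=cf+a$. Here $c\ne0$, because $g$ ranges over an open subset of $V$. Since $\xi'f=[f,a]$ and $\xi'g=0$,
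$$(\xi'c)\,f+c\,[f,a]+\xi'a=0,\tag{8}$$
where $\xi'$ acts on the coefficients of $a$.

We show that $a=0$. The conditions used are linear, so their generic rank can be bounded below at one example. We take
$$f^{(d)}=\sum_ix_i^d\,\partial_{i+1}\quad(\text{indices mod }N),\qquad f^{(d-1)}=x_1^{d-1}\partial_1 .$$
The part of degree $d$ of (8) says that $[f^{(d)},a^{(1)}]$ is a multiple of $f^{(d)}$. In the example, the mixed monomials force $a^{(1)}$ to be diagonal, with entries $m_i$ such that $m_{i+1}-d\,m_i$ is independent of $i$. The $m_i$ are then all equal. Hence $a^{(1)}=\kappa x$ generically, and $\xi'c=(d-1)c\kappa$.

The part of degree $d-1$ of (8) now says that
$$\kappa f^{(d-1)}-Df^{(d)}a^{(0)}$$
vanishes if $d\ge3$, and is a scalar multiple of $x$ if $d=2$. In the example, either condition forces $a^{(0)}=0$ and $\kappa=0$. The same is therefore true generically.

Thus $g=cf$ near $p_*$, and $g$ is proportional to $f$ on the whole branch by analyticity. If $c\ne1$, the solution of $\dot x=f(x)$ takes the same value at the distinct times $t_1$ and $ct_1$, so it is periodic. Lemma 1 completes the proof.

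(ii) Take a linear field whose eigenvalues are $-\chi\pm i\omega$, with $\chi>0$, and $N-2$ negative numbers. Choose them so that the multipliers $\mu_i=e^{\lambda_i\Delta t}$ have distinct products $\mu^\alpha$, $|\alpha|\le d$. Choose $x$ with no vanishing eigencoordinate. Replacing $\omega$ by $\omega+2\pi/\Delta t$ gives a non-proportional field with the same samples.

For both fields, the variations of the $i$th eigencoordinate of $z_0,\dots,z_K$ fill the span of the sequences $(\mu^\alpha)^j$ and $j\mu_i^j$. These $K+1$ sequences are independent, by the confluent Vandermonde determinant. So $\Phi$ is a local diffeomorphism at both points. Every nearby $(f,x)$ therefore has a second, non-proportional field with the same $z_0,\dots,z_K$. Its trajectory tends to a sink and is not periodic. ∎

To conclude, $\binom{N+d}{d}+2$ points of one non-periodic trajectory determine almost every polynomial flow function of degree $d\ge2$ in $N\ge2$ dimensions, at any prescribed times. For equally spaced data this number is minimal. Generic nonlinear flows thus have no Nyquist limit for uniqueness, in contrast with linear ones. The noise estimate given after Theorem 1 applies in both theorems. Since flows preserve null sets, a transient of any fixed length may be discarded first.

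The results concern vector time series and almost every system. They do not certify an individual parameter value, and Theorem 2 does not pass automatically to a subfamily, which is why the Lorenz system needed its own proof. We have not shown that the periodic case in Theorem 2 is a null set. Nor do we bound the constant in the noise estimate, or claim that Newton's method finds the unique solution.

**References**

[1] P. Palaniyandi, M. Lakshmanan, Estimation of system parameters and predicting the flow function from time series of continuous dynamical systems, arXiv:nlin/0406027.

[2] S. Stanhope, J. E. Rubin, D. Swigon, Identifiability of linear and linear-in-parameters dynamical systems from a single trajectory, SIAM J. Appl. Dyn. Syst. 13 (2014) 1792.

[3] Z. Zeng, Z. Yue, A. Mauroy, J. Gonçalves, Y. Yuan, A sampling theorem for exact identification of continuous-time nonlinear dynamical systems, arXiv:2204.14021.

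[4] E. D. Sontag, For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification, J. Nonlinear Sci. 12 (2002) 553.

[5] E. D. Sontag, When can one identify $r$ parameters with $r+1$ experiments in which the first $r$ are predetermined?, arXiv:2612.47474.

[6] M. Petrica, I. Popescu, Generic local identifiability for ODE inverse problems from discrete observations, arXiv:2408.14616.

[7] B. Malgrange, Le groupoïde de Galois d'un feuilletage, Monogr. Enseign. Math. 38 (2001) 465.

[8] G. Casale, D. Davy, Specialisation of the Galois groupoid of a vector field, arXiv:2004.09122.

[9] D. Blázquez-Sanz, G. Casale, J. S. Díaz Arboleda, Malgrange–Galois groupoid of Painlevé VI equation with parameters, arXiv:2005.10291.

[10] J. J. Morales-Ruiz, J.-P. Ramis, C. Simó, Integrability of Hamiltonian systems and differential Galois groups of higher variational equations, Ann. Sci. École Norm. Sup. 40 (2007) 845.

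[11] J.-P. Jouanolou, Équations de Pfaff algébriques, Lecture Notes in Math. 708, Springer, 1979; S. C. Coutinho, J. V. Pereira, On the density of algebraic foliations without algebraic invariant sets, J. Reine Angew. Math. 594 (2006) 117.

[12] M. Deneufchâtel, G. H. E. Duchamp, Hoang Ngoc Minh, A. I. Solomon, Independence of hyperlogarithms over function fields via algebraic combinatorics, arXiv:1101.4497.

[13] M. van der Put, M. F. Singer, Galois Theory of Linear Differential Equations, Springer, 2003, Chapter 1.

[14] J. Johnson, Kähler differentials and differential algebra, Ann. of Math. 89 (1969) 92.
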